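\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\S{\mathbb{S}}
\def\Z{\mathcal{Z}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\starstar{{2^{*\!*}}}

\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\Large A first order proof of the Caffarelli-Kohn-Nirenberg type inequality
for the weighted biharmonic operator on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
Caldiroli and Musina characterized the cones and the power weights for which a second order Caffarelli-Kohn-Nirenberg inequality holds under Navier boundary conditions. We give a short, self-contained proof of their theorem. The first order Sobolev inequality, applied once to a power of the function, replaces both the global $H^2$ estimate and the second order Sobolev embedding. The resulting bound holds on every open cone, and depends on the cone only through a spectral gap.
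\end{abstract}

\bigskip
\footnotesize
\noindent{\bf Contents}

\noindent Introduction \dotfill \pageref{S:intro}

\noindent\ref{S:ineq}\quad Inequalities \dotfill \pageref{S:ineq}

\ref{SS:two}\quad Two estimates on the cylinder \dotfill \pageref{SS:two}

\ref{SS:proof}\quad Proof of Theorems \ref{T:main} and \ref{T:bound} \dotfill \pageref{SS:proof}

\noindent\ref{S:exist}\quad Existence \dotfill \pageref{S:exist}

\noindent References \dotfill \pageref{S:refs}
\normalsize

\section*{Introduction}\label{S:intro}

This note concerns weighted Sobolev inequalities for the Laplacian on the cone
$$
\C_\Sigma=\{r\sigma~|~r>0,\ \sigma\in\Sigma\},
$$
where $\Sigma$ is a nonempty open subset of $\S^{n-1}$ and $n\ge2$. As in \cite{CM2}, the symbol $C^2_c(\overline{\C_\Sigma}\setminus\{0\})$ stands for the functions in $C^2(\overline{\C_\Sigma})$ that are zero on $\partial\C_\Sigma$, near the origin and near infinity. Given $\alpha\in\R$, the problem is to decide when
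\begin{equation}\label{eq:S}
S_q(\C_\Sigma;\alpha)=\inf_{\substack{u\in C^2_c(\overline{\C_\Sigma}\setminus\{0\})\\ u\ne0}}
\frac{\displaystyle\int_{\C_\Sigma}|x|^\alpha|\Delta u|^2\,dx}
{\displaystyle\left(\int_{\C_\Sigma}|x|^{-\beta}|u|^q\,dx\right)^{2/q}}\,,
\qquad \beta=n-q\,\frac{n-4+\alpha}{2},
\end{equation}
is positive. The value of $\beta$ is dictated by dilation invariance, and the range of exponents is
\begin{equation}\label{eq:q}
2<q<\infty,\qquad (n-4)q\le 2n .
\end{equation}
The last condition is void for $n\le4$, and reads $q\le\starstar=\frac{2n}{n-4}$ for $n\ge5$.

Let $\Lambda(\Sigma)$ be the set of eigenvalues of the Laplace-Beltrami operator $-\Delta_\sigma$ in $H^1_0(\Sigma)$, and put
$$
\gamma_\alpha=\left(\frac{n-2}{2}\right)^2-\left(\frac{\alpha-2}{2}\right)^2,
\qquad d={\rm dist}(-\gamma_\alpha,\Lambda(\Sigma)).
$$
The endpoint $q=2$ is the weighted Rellich inequality. Caldiroli and Musina showed in \cite{CM1} that $S_2(\C_\Sigma;\alpha)=d^2$ for domains $\Sigma$ of class $C^2$. For $q>2$ they obtained the following result, which is the first theorem of \cite{CM2} and the basis of that paper.

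\begin{Theorem}[Caldiroli-Musina]\label{T:main}
Assume (\ref{eq:q}). For every $\alpha\in\R$ and every $C^2$ domain $\Sigma\subseteq\S^{n-1}$,
$$
S_q(\C_\Sigma;\alpha)>0\quad\Longleftrightarrow\quad-\gamma_\alpha\notin\Lambda(\Sigma).
$$
\end{Theorem}

The proof of positivity in \cite{CM2} rests on the theory developed in \cite{CM1}. The Emden-Fowler transform carries the problem to the cylinder $\R\times\Sigma$. There one expands the energy, solves a minimization problem on $\Sigma$ to get the Rellich inequality, and shows that the energy defines an equivalent norm on $H^2\cap H^1_0(\R\times\Sigma)$. This last step contains an elliptic estimate for all second derivatives, up to the boundary of an unbounded domain. The Sobolev embedding of $H^2(\R\times\Sigma)$ then concludes. The later $L^p$ version on the whole space in \cite{Mus} follows the same scheme, with $W^{2,p}$ in place of $H^2$ and with the Rellich inequality of \cite{MSS}.

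We keep the change of variables, but we never estimate the Hessian. Multiplication by $|w|^{\frac q2-1}w$, where $w$ is the transformed function, reduces the case $q>2$ to the case $q=2$. The only embedding needed is the Sobolev inequality for $H^1$ on a fixed annulus, and one computation covers all dimensions and all exponents, including the critical one. The case $q=2$ is proved in a few lines by factoring an ordinary differential operator. Since the shape of $\partial\Sigma$ plays no role in either step, the argument gives more.

\begin{Theorem}\label{T:bound}
Assume (\ref{eq:q}). There is $c=c(n,q)>0$ such that, for every $\alpha\in\R$ and every nonempty open set $\Sigma\subseteq\S^{n-1}$,
$$
S_q(\C_\Sigma;\alpha)\ge\left(\frac{c\,d}{d+1+|\gamma_\alpha|}\right)^2 .
$$
\end{Theorem}

The tools are classical. Testing with a power is one step of Moser's iteration \cite{Mos}, and our exponent is the one commonly used to prove Stampacchia's summability theorem for elliptic equations (see \cite{Sta}, \cite{BC}). Power multipliers also give $L^p$ Rellich inequalities, with the same exponent on both sides and with the parameter below the spectrum: see \cite{DH}, \cite{Mit} and \cite[Section 2.2]{Mus}. Separation of variables for $q=2$ goes back to Rellich and is used in \cite[Section 2]{MSS}. Our contribution is the observation that these two devices together make the $H^2$ theory of the cylinder unnecessary. For the easy implication in Theorem \ref{T:main} we use the test functions of \cite{CM2}.

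Section \ref{S:ineq} contains the complete proof of both theorems. In Section \ref{S:exist} we check that the same estimates also give the existence of extremals for subcritical $q$. The other results of \cite{CM2} are not considered here.

\section{Inequalities}\label{S:ineq}

Let $\Z=\R\times\S^{n-1}$, with gradient $\nabla$ and Laplacian $\Delta_\Z=\partial_s^2+\Delta_\sigma$, and let $\Z_\Sigma=\R\times\Sigma$. Functions on $\Z_\Sigma$ are extended by zero, and $\|\cdot\|_t$ is the norm of $L^t(\Z)$. We call $w\in C^2(\overline{\Z_\Sigma})$ {\em admissible} if it vanishes on $\partial\Z_\Sigma$ and for large $|s|$. The Emden-Fowler transform
$$
u(x)=|x|^{\frac{4-n-\alpha}{2}}\,w\left(-\log|x|,\frac{x}{|x|}\right)
$$
identifies $C^2_c(\overline{\C_\Sigma}\setminus\{0\})$ with the set of admissible functions. Writing the Laplacian in polar coordinates gives $-\Delta u=|x|^{-\frac{n+\alpha}{2}}Pw$, where
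$$
Pw=-\Delta_\Z w-2a\,w_s+\gamma_\alpha w,\qquad a=\frac{\alpha-2}{2}.
$$
Since $dx=|x|^n\,ds\,d\sigma$, the weights in (\ref{eq:S}) cancel, and
\begin{equation}\label{eq:cyl}
S_q(\C_\Sigma;\alpha)=\inf\left\{\frac{\|Pw\|_2^2}{\|w\|_q^2}~\Big|~w\ne0\text{ admissible}\right\}.
\end{equation}

Next let $2<r<\infty$ and $(n-2)r\le2n$. The slabs $A_j=(j,j+1)\times\S^{n-1}$, $j\in\mathbb Z$, are copies of one annulus. Hence the Sobolev inequality $\kappa\|g\|^2_{L^r(A_j)}\le\|g\|^2_{H^1(A_j)}$ holds on all of them with the same $\kappa=\kappa(n,r)>0$. Summing over $j$ and using $r>2$, we get
\begin{equation}\label{eq:sob}
\kappa\|g\|_r^2\le\kappa\sum_j\|g\|^2_{L^r(A_j)}\le\|g\|^2_{H^1(\Z)}
\qquad\text{for all }g\in H^1(\Z).
\end{equation}

\subsection{Two estimates on the cylinder}\label{SS:two}

In both lemmas $\Sigma$ is an arbitrary nonempty open set, $\alpha\in\R$, and $w$ is admissible.

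\begin{Lemma}\label{L:two}
One has $d\,\|w\|_2\le\|Pw\|_2$.
\end{Lemma}

\proof
The space $H^1_0(\Sigma)\subset H^1(\S^{n-1})$ is compactly embedded in $L^2(\Sigma)$. So $L^2(\Sigma)$ has an orthonormal basis of Dirichlet eigenfunctions $\f_k$, with eigenvalues $\lambda_k\ge0$. Let $w_k(s)$ and $f_k(s)$ be the coefficients of $w(s,\cdot)$ and $Pw(s,\cdot)$ in this basis. Then $w_k\in C^2_c(\R)$. As both $w(s,\cdot)$ and $\f_k$ belong to $H^1_0(\Sigma)$, we have
$$
f_k=-w_k''-2a\,w_k'+(\lambda_k+\gamma_\alpha)w_k
=\Big(\nu_k-a-\frac{d}{ds}\Big)\Big(\nu_k+a+\frac{d}{ds}\Big)w_k,
$$
where $\nu_k=\sqrt{\lambda_k+(n-2)^2/4}$ is real. For $b\in\R$ and $v\in C^1_c(\R)$,
$$
\int_\R(bv\pm v')^2=b^2\int_\R v^2+\int_\R (v')^2\ge b^2\int_\R v^2 .
$$
Using this for each of the two factors, we obtain
$$
\int_\R f_k^2\ge(\nu_k^2-a^2)^2\int_\R w_k^2=(\lambda_k+\gamma_\alpha)^2\int_\R w_k^2\ge d^2\int_\R w_k^2 .
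$$
It remains to sum over $k$.
\QED

The second lemma takes the place of the $H^2$ theory. It involves no spectral condition.

\begin{Lemma}\label{L:q}
Assume (\ref{eq:q}). There is $c=c(n,q)>0$ such that
$$
c\,\|w\|_q\le\|Pw\|_2+(1+|\gamma_\alpha|)\|w\|_2 .
$$
\end{Lemma}

\proof
We may assume $w\ne0$. Put
$$
p=1+\frac q2>2,\qquad \theta=\frac{4(p-1)}{p^2}\in(0,1),\qquad g=|w|^{p/2}.
$$
The first and second derivatives of $w$ are bounded, and $|w|\le C\,{\rm dist}(\cdot,\partial\Z_\Sigma)$ if the boundary is not empty. Since $p>2$, the extensions by zero therefore satisfy $|w|^p\in C^2_c(\Z)$ and $g\in C^1_c(\Z)$, and their derivatives vanish outside $\Z_\Sigma$. By the chain rule,
$$
|w|^{p-2}w\,Pw=\theta|\nabla g|^2+\gamma_\alpha g^2-\frac1p\,(\Delta_\Z+2a\,\partial_s)|w|^p .
$$
The last term has integral zero on $\Z$. We add $(\theta-\gamma_\alpha)g^2$ to both sides, integrate, and use the Cauchy-Schwarz inequality. As $2(p-1)=q$, this gives
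\begin{equation}\label{eq:key}
\begin{split}
\theta\,\|g\|^2_{H^1(\Z)}&=\int_\Z|w|^{p-2}w\,\big(Pw+(\theta-\gamma_\alpha)w\big)\\
&\le\|w\|_q^{p-1}\big(\|Pw\|_2+(1+|\gamma_\alpha|)\|w\|_2\big).
\end{split}
\end{equation}
Now take $r=\frac{2q}{p}=\frac{4q}{q+2}>2$, so that $\|g\|_r^2=\|w\|_q^p$. The condition $(n-2)r\le2n$ is equivalent to $(n-4)q\le2n$. Thus (\ref{eq:sob}) applies, and the left hand side of (\ref{eq:key}) is at least $\theta\kappa\|w\|_q^p$. Dividing by $\|w\|_q^{p-1}$ proves the lemma, with $c=\theta\kappa$.
\QED

\subsection{Proof of Theorems \ref{T:main} and \ref{T:bound}}\label{SS:proof}

By the two lemmas, every admissible $w$ satisfies
$$
c\,d\,\|w\|_q\le(d+1+|\gamma_\alpha|)\,\|Pw\|_2 .
$$
In view of (\ref{eq:cyl}), this is Theorem \ref{T:bound}. Since $\Lambda(\Sigma)$ is closed, it follows that $S_q(\C_\Sigma;\alpha)>0$ whenever $-\gamma_\alpha\notin\Lambda(\Sigma)$.

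Conversely, let $\Sigma$ be of class $C^2$, let $\f\neq0$ be a Dirichlet eigenfunction with eigenvalue $-\gamma_\alpha$, and suppose that $S=S_q(\C_\Sigma;\alpha)>0$. Eigenfunctions of a $C^2$ domain lie in $H^2\cap H^1_0(\Sigma)$, see \cite[Section 8.4]{GT}. Hence $\f$ is the limit, in $H^2(\Sigma)$ and almost everywhere, of functions $\f_h\in C^2(\overline\Sigma)$ that vanish on $\partial\Sigma$. (To construct them, localize, flatten the boundary by a $C^2$ chart, reflect oddly, and convolve with a radial mollifier.) For $\eta\in C^\infty_c(\R)$, $\eta\ne0$, the products $\eta(s)\f_h(\sigma)$ are admissible. So (\ref{eq:cyl}) and Fatou's lemma give
$$
\sqrt S\,\|\eta\f\|_q\le\|P(\eta\f)\|_2=\|(\eta''+2a\,\eta')\f\|_2 .
$$
Replace $\eta(s)$ by $\eta(\eps s)$ and let $\eps\to0^+$. The left hand side is multiplied by $\eps^{-1/q}$, while the right hand side is $O(\eps^{1/2})$. This contradiction completes the proof of Theorem \ref{T:main}.
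\QED

\begin{Remark}
The smoothness of $\Sigma$ was used only to approximate one eigenfunction by $C^2$ functions. The same approximation is implicit in \cite{CM2}, because the infimum (\ref{eq:S}) is taken over functions that are $C^2$ up to the boundary.
\end{Remark}

\begin{Remark}
It is pointed out in \cite{CM2} that iterating the first order inequalities of \cite{CKN} does not yield Theorem \ref{T:main}. This is consistent with our proof, where a first order inequality is applied to a nonlinear function of $w$ and never to its derivatives. The obstruction at the eigenvalues is confined to Lemma \ref{L:two}.
\end{Remark}

\section{Existence}\label{S:exist}

If $d>0$, let $\mathcal N^2(\C_\Sigma;\alpha)$ be the completion of $C^2_c(\overline{\C_\Sigma}\setminus\{0\})$ in the norm $(\int|x|^\alpha|\Delta u|^2dx)^{1/2}$. For $C^2$ domains, the next statement is the second theorem of \cite{CM2}. With (\ref{eq:key}) in hand, it follows from the usual translation argument of Lions \cite{Lio} and the Brezis-Lieb lemma \cite{BL}.

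\begin{Theorem}\label{T:exist}
Let $q>2$ and $(n-4)q<2n$. If $\Sigma\subseteq\S^{n-1}$ is a nonempty open set and $-\gamma_\alpha\notin\Lambda(\Sigma)$, then $S_q(\C_\Sigma;\alpha)$ has a minimizer in $\mathcal N^2(\C_\Sigma;\alpha)$.
\end{Theorem}

\proof
The Emden-Fowler transform identifies $\mathcal N^2(\C_\Sigma;\alpha)$ with the completion $X$ of the admissible functions in the Hilbert norm $\|Pw\|_2$. By the two lemmas, $X$ is continuously embedded in $L^2\cap L^q$. The embedding is injective because $P$ is continuous on distributions in $\Z_\Sigma$.

Take admissible $w_h$ with $\|w_h\|_q=1$ and $\|Pw_h\|_2^2\to S=S_q(\C_\Sigma;\alpha)>0$. Let $p$ and $r$ be as in the proof of Lemma \ref{L:q}. By (\ref{eq:key}), the functions $g_h=|w_h|^{p/2}$ are bounded in $H^1(\Z)$. Then (\ref{eq:sob}) gives
$$
1=\sum_j\|g_h\|^r_{L^r(A_j)}\le C\,\sup_j\|g_h\|^{r-2}_{L^r(A_j)} .
$$
After translations in $s$, we may thus assume that $\|g_h\|_{L^r(A_0)}$ stays away from zero.

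The sequence $w_h$ is also bounded in $H^1(\Z)$, because $\|\nabla w_h\|_2^2=\int_\Z w_h(Pw_h-\gamma_\alpha w_h)$. Along a subsequence, $w_h\to w$ weakly in $X$ and almost everywhere. Since now $(n-2)r<2n$, the embedding $H^1(A_0)\subset L^r(A_0)$ is compact, and $g_h\to|w|^{p/2}$ in $L^r(A_0)$. Therefore $t=\|w\|_q^q\in(0,1]$. The Brezis-Lieb lemma gives $\|w_h-w\|_q^q\to1-t$, whence
$$
S=\|Pw\|_2^2+\lim_{h\to\infty}\|P(w_h-w)\|_2^2\ge S\big(t^{2/q}+(1-t)^{2/q}\big).
$$
As $q>2$, this forces $t=1$, and $w$ is a minimizer.
\QED

\footnotesize
\begin{thebibliography}{99}\label{S:refs}

\bibitem{BC} L. Boccardo, G. Croce, {\em Elliptic Partial Differential Equations: Existence and Regularity of Distributional Solutions}, De Gruyter, 2014.

\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, {\em Proc. Amer. Math. Soc.} {\bf 88} (1983), 486--490.

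\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, First order interpolation inequalities with weights, {\em Compositio Math.} {\bf 53} (1984), 259--275.

\bibitem{CM1} P. Caldiroli, R. Musina, Rellich inequalities with weights, {\em Calc. Var. Partial Differential Equations} {\bf 45} (2012), 147--164; arXiv:1103.6184.

\bibitem{CM2} P. Caldiroli, R. Musina, On Caffarelli-Kohn-Nirenberg-type inequalities for the weighted biharmonic operator in cones, {\em Milan J. Math.} {\bf 79} (2011), 657--687; arXiv:1106.3934.

\bibitem{DH} E.B. Davies, A.M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$, {\em Math. Z.} {\bf 227} (1998), 511--523.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 223--283.

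\bibitem{MSS} G. Metafune, M. Sobajima, C. Spina, Weighted Calder\'on-Zygmund and Rellich inequalities in $L^p$, {\em Math. Ann.} {\bf 361} (2015), 313--366; arXiv:1309.1302.

\bibitem{Mit} E. Mitidieri, A simple approach to Hardy inequalities, {\em Math. Notes} {\bf 67} (2000), 479--486.

\bibitem{Mos} J. Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, {\em Comm. Pure Appl. Math.} {\bf 13} (1960), 457--468.

\bibitem{Mus} R. Musina, Optimal Rellich-Sobolev constants and their extremals, {\em Differential Integral Equations} {\bf 27} (2014), 579--600; arXiv:1307.7394.

\bibitem{Sta} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, {\em Ann. Inst. Fourier} {\bf 15} (1965), 189--258.

\end{thebibliography}

\end{document}
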